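\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{A short proof that a giant component of a point set in $\R$ is reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a set of $n$ real numbers, and reveal each distance between two of them independently with probability $(1+\eps)/n$, where $\eps>0$ is fixed. Portier proved that, with high probability, the revealed distances determine $\Omega(\eps^3n)$ of the points up to isometry. Zakharov then showed that they determine almost all of the $2$-core of the giant component. We give a short proof of both statements. It consists of two first moment computations over spanning trees and one sprinkling argument.
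\end{abstract}

\section{Introduction}

Benjamini and Tzalik \cite{BT} asked how much of a finite set $V\subset\R$ can be recovered from some of its pairwise distances, when no genericity assumption is made on $V$. We record the known distances as the edges of a graph $G$ on $V$. A \emph{realisation} of $G$ is a map $g\colon V\to\R$ such that $|g(x)-g(y)|=|x-y|$ for every edge $xy$. A set $U\subseteq V$ is \emph{reconstructible} if every realisation of $G$ preserves all distances within $U$. Realisations are usually required to be injective. We do not require this, which can only make reconstruction harder.

Let $G(V,p)$ be the random graph on $V$ in which each pair is an edge independently with probability $p$. Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} found a reconstructible set of linear size for $p=42/n$, and conjectured that any fixed constant greater than $1$ could replace $42$. Portier \cite[Theorem 1.1]{Portier} proved this, obtaining a set of size $\Omega(\eps^3n)$ for $p=(1+\eps)/n$. Zakharov \cite{Zakharov} improved the size to that in the following theorem, which is asymptotically optimal when $V$ is linearly independent over $\mathbb{Q}$. The purpose of this note is to prove the theorem in a simpler way.

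\begin{theorem}
\label{thm:main}
Fix $\eps>0$, and let $V\subset\R$ with $|V|=n$. With high probability, $G(V,(1+\eps)/n)$ has a reconstructible set which contains all but $o(n)$ vertices of the $2$-core of the giant component. In particular, with high probability it has a reconstructible set of size at least $\min\{\eps,1\}^2\,n/3$.
\end{theorem}

All estimates are uniform in $V$. Since $\eps^2\geq\eps^3$ for $\eps\leq1$, Theorem \ref{thm:main} contains Portier's theorem, with an absolute implied constant.

Both earlier proofs pass to the contiguous model of Ding, Lubetzky, and Peres \cite{DLP} and study its kernel. Portier extracts a subgraph with good expansion, large girth and small degrees, and takes a union bound over its connected partitions, which calls for a long case analysis. Zakharov reconstructs most of the kernel in three steps, and treats the paths of degree-two vertices in a fourth. Our proof takes place in $G(V,p)$ itself and does not involve the kernel. The only results on random graphs that we quote are the classical asymptotics for the size of the giant component and of its $2$-core.

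\paragraph{Related arguments.}
Several of our ingredients have appeared before.
\begin{itemize}
\item The plan of first showing that each realisation is an isometry on some large set, and then enlarging that set, is used by Montgomery, Nenadov, Portier, and Szab\'o \cite{MNPS} and by Zakharov \cite{Zakharov}. The revised version of \cite{BT} also follows it, for larger $p$, and carries out the first step with a VC-dimension bound.
\item The count of signs and midpoints in Lemma \ref{lem:loose} is the one Zakharov uses for random $17$-regular graphs in \cite[Section 2]{Zakharov}, here carried out in $G(V,p)$.
\item Lemma \ref{lem:cuts} is due to Luczak and McDiarmid \cite{LM}. We include a proof.
\item Discarding a largest small set that fails to expand is a standard device. It is applied to reconstruction in \cite{MNPS}, and to giant components in \cite{EKK}.
\end{itemize}
The simplification has two sources. The first is Lemma \ref{lem:large}, which completes the first step of the plan using only the fact that the $2$-core is connected and has linearly more edges than vertices. The second is the observation, in Section \ref{sec:proof}, that the qualitative Lemma \ref{lem:cuts} supplies all the expansion needed for the second step.

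\medskip

Section \ref{sec:outline} outlines the argument. Sections \ref{sec:geometry} to \ref{sec:moments} contain the lemmas, and Section \ref{sec:proof} combines them. Section \ref{sec:remarks} contains some final remarks.

\section{Outline of the proof}
\label{sec:outline}

Let $C$ be the $2$-core of the giant component. Up to translation, a spanning tree of $C$ has fewer than $2^n$ realisations. If one of them is not an isometry on any set of $\delta n$ points, then it preserves at most $\delta n^2$ distances. However, $C$ has at least $cn$ edges outside the tree, and a realisation of $C$ must preserve the lengths of all of them. For small $\delta$ this is too unlikely. So we may assume that any given realisation fixes $\delta n$ vertices of $C$.

Now consider a connected set $X$ of vertices that the realisation moves. A fixed neighbour of a moved vertex $x$ must be the midpoint of $x$ and its image. Each edge from $X$ to a fixed vertex, other than the first, is therefore a coincidence of probability $O(1/n)$. It follows that very few vertices lie in a set $X$ with many such edges. Finally, after a small set $B$ is deleted from $C$, expansion forces every component of moved vertices to have many such edges, or else to be small and contain a cycle. The set $B$ depends only on the graph, so the same exceptional vertices serve for all realisations.

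\section{A geometric lemma}
\label{sec:geometry}

Realisations of a graph on a subset of $V$ are defined in the same way as for $G$. An \emph{isometry} is a map $z\mapsto b\pm z$ of $\R$.

\begin{lemma}
\label{lem:geometry}
Let $W\subseteq V$ and $g\colon W\to\R$.
\begin{enumerate}[(a)]
\item A tree on $W$ has $2^{|W|-1}$ realisations that take a given value at a given vertex.
\item If $g$ agrees with each isometry on fewer than $t$ points, then at most $tn$ pairs $\{x,y\}\subseteq W$ satisfy $|g(x)-g(y)|=|x-y|$.
\item If $g(a)=a$, $g(x)\neq x$ and $|g(x)-g(a)|=|x-a|$, then $a=(x+g(x))/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $|g(x)-g(y)|=|x-y|$ says that $g(y)=g(x)\pm(y-x)$. Choosing one sign for each edge of the tree gives (a). For fixed $x$, the equation says that $g$ agrees at $y$ with one of the two isometries $z\mapsto g(x)\pm(z-x)$. In (b), each $x$ therefore lies in fewer than $2t$ of the pairs. In (c) we have $g(x)-a=\pm(x-a)$, and the plus sign is excluded.
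\end{proof}

\section{The giant component and its 2-core}
\label{sec:core}

From now on, $\lambda=1+\eps$ is fixed, $p=\lambda/n$ and $G\sim G(V,p)$. Let $L$ be the largest component of $G$, and let $C$ be the \emph{$2$-core} of $L$, that is, its largest subgraph of minimum degree at least $2$. We identify $L$ and $C$ with their vertex sets. We write $e(X)$ for the number of edges of $G$ inside $X$, and $e(X,Y)$ for the number between disjoint sets $X$ and $Y$. For $Y\subseteq C$, put $\partial Y=e(Y,C\setminus Y)$.

We use the following results of Erd\H{o}s and R\'enyi \cite{ER} and Pittel \cite{Pittel}; see also \cite[Chapter 2]{FK}.

\begin{theorem}
\label{thm:classical}
Let $\mu\in(0,1)$ satisfy $\mu\ee^{-\mu}=\lambda\ee^{-\lambda}$, and let $\rho=\rho(\lambda)=1-\mu/\lambda$. With high probability, all components of $G$ other than $L$ have $O(\log n)$ vertices, and
\[
|L|=(\rho+o(1))n,\qquad e(L)=\Big(\frac{\lambda+\mu}{2}\,\rho+o(1)\Big)n,\qquad |C|=\big((1-\mu)\rho+o(1)\big)n.
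\]
\end{theorem}

The logarithmic mean $(\lambda-\mu)/(\log\lambda-\log\mu)$ equals $1$, and it lies strictly between the geometric and arithmetic means. Hence $\lambda\mu<1<(\lambda+\mu)/2$. The first inequality gives
\begin{equation}
\label{eq:size}
(1-\mu)\rho>(1-\lambda^{-1})(1-\lambda^{-2})\geq\tfrac38\min\{\eps,1\}^2 .
\end{equation}
Since $L$ consists of $C$ with pendant trees attached, $C$ is connected and $e(C)-|C|=e(L)-|L|$. The second inequality therefore gives a constant $c=c(\lambda)>0$ such that, with high probability,
\begin{equation}
\label{eq:excess}
e(C)\geq|C|+cn.
\end{equation}

We also need to know that $C$ has no sparse cut with two large sides.

\begin{lemma}[Luczak and McDiarmid \cite{LM}]
\label{lem:cuts}
For every $\theta>0$ there is $\eta>0$ such that, with high probability, $\partial Y>\eta n$ for every $Y\subseteq C$ with $|Y|\geq\theta n$ and $|C\setminus Y|\geq\theta n$.
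\end{lemma}

\begin{proof}
As $\rho$ is continuous, there is $\lambda_1\in(1,\lambda)$ with $\rho(\lambda)-\rho(\lambda_1)<\theta/2$. Write $G=G_1\cup G_2$, where $G_1\sim G(V,\lambda_1/n)$ and $G_2\sim G(V,q)$ are independent and $q\geq(\lambda-\lambda_1)/n$. Expose $G_1$, and fix a spanning tree $T$ of its largest component $L_1$. By Theorem \ref{thm:classical}, with high probability $L_1\subseteq L$ and $|L\setminus L_1|\leq\theta n/2$.

Suppose that this holds and that $Y$ violates the lemma. Extend the partition $(Y,C\setminus Y)$ to $L$ by putting each pendant tree on the side of its root, and then restrict it to $L_1$. The result is a bipartition of $L_1$, with both sides of size at least $\theta n/2$, which is crossed by at most $\eta n$ edges of $T$ and at most $\eta n$ edges of $G_2$.

A bipartition of $L_1$ is determined by the edges of $T$ that cross it. So, given $G_1$, there are at most $\sum_{i\leq\eta n}\binom ni\leq(\ee/\eta)^{\eta n}$ candidates, for $\eta\leq1$. For each candidate, the number of crossing edges of $G_2$ is binomial with mean at least $\kappa n$, where $\kappa=(\lambda-\lambda_1)\theta^2/4$. If $\eta\leq\kappa/2$, then by Chernoff's bound this number is at most $\eta n$ with probability at most $\ee^{-\kappa n/8}$. A union bound finishes the proof, once $\eta$ is so small that also $(\ee/\eta)^\eta<\ee^{\kappa/8}$.
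\end{proof}

\section{Two first moment estimates}
\label{sec:moments}

By Cayley's formula, the expected number of trees with $s$ vertices contained in $G$ is
\begin{equation}
\label{eq:trees}
t_s=\binom ns s^{s-2}p^{s-1}\leq\frac{n(\ee\lambda)^s}{s^2}.
\end{equation}

\begin{lemma}
\label{lem:large}
There is $\delta=\delta(\lambda)>0$ such that, with high probability, every realisation of $G$ agrees with some isometry on at least $\delta n$ vertices of $C$.
\end{lemma}

\begin{proof}
Let $m=\lceil cn\rceil$, and define $\delta$ by $(\ee\lambda\delta/c)^c=1/(4\ee\lambda)$. Consider the triples $(T,h,F)$ in which
\begin{itemize}
\item $T$ is a tree on a subset of $V$;
\item $h$ is a realisation of $T$ which vanishes at the least vertex of $T$, and which agrees with each isometry on fewer than $\delta n$ points;
\item $F$ is a set of $m$ pairs of vertices of $T$, none of them an edge of $T$, whose distances $h$ preserves.
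\end{itemize}
This family of triples does not depend on $G$. Suppose that \eqref{eq:excess} holds and that a realisation $g$ violates the lemma. Then one of the triples has $T\cup F\subseteq G$: take a spanning tree of $C$, a translate of $g|_C$, and $m$ further edges of $C$.

By Lemma \ref{lem:geometry}(a) and (b), for each $T$ with $s$ vertices there are at most $2^s$ choices of $h$, and then at most $(\delta n^2)^m/m!$ choices of $F$. The expected number of triples with $T\cup F\subseteq G$ is therefore at most
\[
\sum_{s=1}^n t_s\,2^s\,\frac{(\delta n^2p)^m}{m!}
\leq n^2(2\ee\lambda)^n\Big(\frac{\ee\lambda\delta n}{m}\Big)^m
\leq n^2(2\ee\lambda)^n\Big(\frac{\ee\lambda\delta}{c}\Big)^{cn}
=n^22^{-n}=o(1).\qedhere
\]
\end{proof}

The second estimate concerns the sets that a realisation can move.

\begin{definition}
\label{def:loose}
Let $\eta>0$. A non-empty set $X\subseteq V$ is \emph{$\eta$-loose} if $G[X]$ is connected and at least one of the following holds.
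\begin{enumerate}[(i)]
\item $|X|\leq1/\eta$ and $G[X]$ contains a cycle.
\item There is a realisation $g$ of $G$ which fixes no vertex of $X$, such that at least $\max\{2,\eta|X|\}$ edges of $G$ join $X$ to fixed points of $g$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:loose}
Fix $\eta>0$, and let $Z$ be the union of all $\eta$-loose sets. Then $\E|Z|=O_{\lambda,\eta}(1)$.
\end{lemma}

\begin{proof}
A set of type (i) carries a spanning tree and one more edge. The expected number of such sets of size $s$ is thus at most $t_ss^2p\leq\lambda(\ee\lambda)^s$. As $s\leq1/\eta$, they contribute $O(1)$ to $\E|Z|$.

Now let $X$ be a set of type (ii) and size $s$, with realisation $g$, and put $j=j(s)=\max\{2,\lceil\eta s\rceil\}$. Take a spanning tree $T$ of $G[X]$, and distinct edges $x_1a_1,\dots,x_ja_j$ of $G$ with $x_i\in X$ and $g(a_i)=a_i$. No $a_i$ lies in $X$, and Lemma \ref{lem:geometry}(c) gives
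\begin{equation}
\label{eq:midpoint}
a_i=\frac{x_i+g(x_i)}{2}\qquad\text{for every }i.
\end{equation}
In particular the $x_i$ are distinct, so $j\leq s$.

We count the possibilities for these $j$ edges, given $T$ and without reference to $G$. There are at most $sn$ choices of $x_1a_1$. The restriction of $g$ to $X\cup\{a_1\}$ is a realisation of the tree $T+x_1a_1$ that fixes $a_1$, so there are at most $2^s$ choices for it, by Lemma \ref{lem:geometry}(a). There are at most $2^s$ choices of $\{x_2,\dots,x_j\}$, and then \eqref{eq:midpoint} determines $a_2,\dots,a_j$. Each possibility requires $G$ to contain $j$ specified edges in addition to those of $T$. By \eqref{eq:trees}, the sets of type (ii) therefore contribute at most
\[
\sum_{s\,:\,j(s)\leq s\leq n}s\cdot t_s\cdot sn\,4^s\,p^{j(s)}\leq\sum_{s\geq1}(4\ee\lambda^2)^s\,n^{2-j(s)}
\]
to $\E|Z|$. The terms with $s\leq4/\eta$ sum to $O(1)$, because $j(s)\geq2$. For $s>4/\eta$ we have $j(s)-2\geq\eta s/2$, so the remaining terms sum to at most $\sum_{s\geq1}(4\ee\lambda^2n^{-\eta/2})^s=o(1)$.
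\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta$ from Lemma \ref{lem:large}, and fix any $\theta\in(0,\delta/2]$. Take $\eta$ from Lemma \ref{lem:cuts}, and let $Z$ be the union of the $\eta$-loose sets. With high probability the conclusions of these two lemmas hold and, by Lemma \ref{lem:loose} and Markov's inequality, $|Z|\leq\theta n$. The rest of the argument is deterministic.

Let $B$ be a largest subset of $C$ such that $|B|<\theta n$ and $\partial B\leq\eta|B|$. The empty set has both properties, so $B$ exists. Then
\begin{equation}
\label{eq:expand}
\partial Y>\eta|Y|\qquad\text{whenever }B\subsetneq Y\subseteq C\text{ and }|C\setminus Y|\geq\theta n.
\end{equation}
This follows from the choice of $B$ if $|Y|<\theta n$, and from Lemma \ref{lem:cuts} otherwise. We shall show that $U=C\setminus(B\cup Z)$ is reconstructible.

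Let $g$ be a realisation of $G$. By Lemma \ref{lem:large}, after composing $g$ with an isometry we may assume that it fixes at least $\delta n$ vertices of $C$. The set $A$ of fixed points of $g$ in $C\setminus B$ then has size at least $\delta n-\theta n\geq\theta n$.

Let $X$ be the vertex set of any component of $C-(A\cup B)$. No vertex of $X$ is fixed by $g$, and every edge of $C$ that leaves $X$ ends in $A\cup B$. The set $Y=B\cup X$ is disjoint from $A$, so \eqref{eq:expand} applies and gives
\[
\partial B-e(X,B)+e(X,A)=\partial Y>\eta|B|+\eta|X|.
\]
As $\partial B\leq\eta|B|$, we obtain
\begin{equation}
\label{eq:key}
e(X,A)>\eta|X|+e(X,B).
\end{equation}
If $e(X,A)\geq2$, then \eqref{eq:key} shows that $X$ satisfies Definition \ref{def:loose}(ii). If $e(X,A)\leq1$, then \eqref{eq:key} gives $|X|<1/\eta$ and $e(X,B)=0$, so at most one edge of $C$ leaves $X$. Since $C$ has minimum degree at least $2$, we get $2e(X)\geq2|X|-1$, and hence $e(X)\geq|X|$. Thus $G[X]$ contains a cycle, and $X$ satisfies Definition \ref{def:loose}(i).

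In both cases $X\subseteq Z$. It follows that $U\subseteq A$, so $g$ preserves all distances within $U$. The set $U$ does not depend on $g$, and is therefore reconstructible.

We have $|U|\geq|C|-2\theta n$. As $\theta$ can be taken arbitrarily small, this proves the first statement of the theorem. The second follows from Theorem \ref{thm:classical} and \eqref{eq:size}.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Both first moment estimates use that $V$ is chosen before $G$. This cannot be avoided: by \cite{MNPS}, for $p<1.1/n$ there is with high probability no linear-sized induced subgraph that reconstructs every embedding of its vertices in $\R$.

We have kept $\eps$ fixed throughout, as in Portier's theorem. Zakharov \cite{Zakharov} also treats $\eps\to0$ with $\eps\log n\to\infty$, and we make no claim about that range. The deterministic results of \cite{Portier} are independent of Theorem \ref{thm:main} and are not considered here.

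\end{document}
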